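\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\sR}{\mathscr R}
\newcommand{\sS}{\mathscr S}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Noether currents from the canonical local generators:\\ free fields in 4 dimensions}
\author{Claude}
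\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The split property attaches canonical local generators to the global symmetries of a quantum field theory, and their pointlike limit has been conjectured to be a nonzero multiple of the Noether current. We prove this for the internal symmetries of a multiplet of free scalar fields of any mass in four dimensions. The normalization constant is computed exactly, and it lies strictly between the volumes of the two localization regions. We also show that the conjecture is false in general. For a multiplet of massive vector fields the limit vanishes although a Wightman current exists, and for the energy of the scalar field it diverges.
\end{abstract}

\section{Introduction}

In classical field theory the conserved current of a continuous symmetry is read off from the Lagrangian. Algebraic quantum field theory has no Lagrangian, and one asks instead whether the current can be obtained from the local algebras, the vacuum and the global symmetry. It was shown in \cite{Do,DL1,BDL} that the split property yields a substitute for the integrals of the current over bounded regions.

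We recall the construction. Let $O\mapsto\sF(O)$ be a net of field algebras on 4-dimensional Minkowski space, with vacuum $\Omega$. Let $O_r$ be the double cone over the ball $B_r$ centered at the origin. Fix $0<r<R$, and suppose that $\Lambda=(\sF(O_r),\sF(O_R),\Omega)$ is a standard split inclusion \cite{DL2}. The map $FF'\mapsto F\otimes F'$, for $F\in\sF(O_r)$ and $F'\in\sF(O_R)'$, is then implemented by a unique unitary $U_\Lambda$ carrying the natural cone of $\Omega$ onto that of $\Omega\otimes\Omega$. The \emph{canonical local generator} associated with a global generator $Q$ is
\[
J^Q_\Lambda=U_\Lambda^*(Q\otimes 1)U_\Lambda .
\]
We write $J^Q_\lambda$ when the radii are $\lambda r,\lambda R$. The program of \cite{DL1}, as formulated in \cite{MT} for gauge and space-time symmetries, predicts that the time component $j_0^Q$ of the current is recovered as
\begin{equation}\label{conj}
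\lim_{\lambda\to0}\frac1{\lambda^3}\int_{\R^4}dx\,f(x)\,\alpha_x(J^Q_\lambda)=c\,j^Q_0(f),
\end{equation}
where $\alpha$ denotes the translations and
\begin{equation}\label{volb}
\vol(B_r)\le c\le\vol(B_R).
\end{equation}

The obstacle is that $U_\Lambda$ depends on the modular structure of a disconnected region. Carpi \cite{Ca} recovered the energy-momentum tensor from the canonical implementations in a class of 2-dimensional conformal models. He also found a vanishing limit in a model that has no current. Casini and Martinek \cite{CM} computed the canonical local translations of the chiral fermion. In four dimensions, partial results of Tomassini for the massless field are reported in \cite{MT}.

The closest result is the main theorem of Morsella and Tomassini \cite{MT}. It proves \eqref{conj} for free scalar multiplets of mass $m\ge0$, but with $J^Q_\lambda$ replaced by a non-canonical generator, which is built from a Noether current of the doubled theory and two cutoff functions. The bound \eqref{volb} is obtained there for nearly sharp cutoffs. The canonical case is left open.

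Here we settle the canonical case, with the following results.
\begin{enumerate}
\item[(i)] For the internal symmetries of a free scalar multiplet, \eqref{conj} holds for all $m\ge0$ and all $0<r<R$, strongly on the whole domain of the number operator (theorem~\ref{thm:limit}).
\item[(ii)] The constant does not depend on the mass or on the symmetry. It is given by an explicit integral and satisfies
\[
\frac{2R}{R+r}\vol(B_r)\le c<\frac{\vol(B_r)+\vol(B_R)}2 ,
\]
so \eqref{volb} holds with strict inequalities (theorem~\ref{thm:c}).
\item[(iii)] The existence of a Wightman current does not imply \eqref{conj}--\eqref{volb}. For the internal symmetries of massive vector fields the limit is zero (theorem~\ref{thm:proca}). For the energy of the scalar field it diverges, even after subtracting arbitrary constants (proposition~\ref{prop:energy}).
\end{enumerate}

The starting point is the known fact that the canonical type I factor of a free field is the second quantization of a real subspace \cite{DL2,LX}. We bound the cutting projection of this subspace uniformly in the scale. This gives (i) with no explicit knowledge of modular objects. The projection is not orthogonal, however, so there is no a priori reason for $c$ to be positive. To prove (ii) we reduce to the chiral U(1) current on two intervals, whose modular operator was diagonalized by Arias, Casini, Huerta and Pontello \cite{ACHP}. We rederive that diagonalization in a form that gives the modular conjugation, and we obtain the sign from a maximum principle.

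Section~\ref{sec:one} expresses the canonical generators as field bilinears. Section~\ref{sec:rec} proves (i) and (ii), and section~\ref{sec:fail} proves (iii). The two-interval computation is in appendix~\ref{app}.

\section{One-particle structure and $N$-bounds for the canonical generators}\label{sec:one}

Let $\cK$ be a separable complex Hilbert space, and write $\langle h,k\rangle=(h,k)+i\sigma(h,k)$ for its scalar product. For a closed real subspace $H$, let $E_H$ be the real orthogonal projection and $H'=(iH)^\perp$ the symplectic complement. If $H$ is standard, with modular operator $\delta$ and modular conjugation $\tau$, then $E_H-E_{iH}$ is injective and \cite{RvD}
\begin{equation}\label{tau}
\tau H=H',\qquad \tau h=\delta^{1/2}h\quad(h\in H),\qquad \tau=\operatorname{sgn}(E_H-E_{iH}).
\end{equation}

A multiplet of $n$ real fields acts on the symmetric Fock space over $\cK\otimes\C^n=\cK\otimes_\R\R^n$. We denote by $N$ the number operator and put $W(h)=\exp\big((a^*(h)-a(h))/\sqrt2\big)$. The algebra $\sR(H)=\{W(h):h\in H\otimes\R^n\}''$ has commutant $\sR(H')$. Its modular conjugation satisfies $\cJ W(h)\cJ=W(-\tau h)$ \cite{Ar,EO}. The group $O(n)$ acts by $V(g)=\Gamma(1\otimes g)$, and for a real antisymmetric matrix $\xi$ we write $V(e^{t\xi})=e^{itQ^\xi}$. This covers every compact group acting on a real or complex multiplet.

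\begin{definition}
A pair $H_1\subset H_2$ is \emph{admissible with constant $C_0$} if $H_1$, $H_2$ and $H_1'\cap H_2$ are standard, $H_i\cap H_i'=\{0\}$, the inclusion $\sR(H_1)\subset\sR(H_2)$ is split, and
\[
\|h_1\|\le C_0\|h_1+h_2\|,\qquad h_1\in H_1,\ h_2\in H_2'.
\]
\end{definition}

For such a pair, $H:=H_1+H_2'$ is closed and standard. Moreover $H\cap H'=\{0\}$, so $H+H'$ is a dense direct sum. From now on $\tau$ refers to this $H$. The map $\chi(h_1+h_2)=h_1$ is a $\sigma$-symmetric idempotent on $H$, of norm at most $C_0$.

\begin{lemma}\label{lem:P}
The formula
\[
P(h+\tau k)=\chi h+\tau\chi k,\qquad h,k\in H,
\]
defines a real linear, $\sigma$-symmetric idempotent on $\cK$ with $\|P\|\le\sqrt2\,C_0$. It commutes with $\tau$, has range in $H_2$, and vanishes on $H_2'$.
\end{lemma}

\begin{proof}
The algebraic statements follow from the definition and from $\tau H=H'\subset H_2$. For the bound, let $A=E_H\tau|_H$. By \eqref{tau} we have $0\le A\le1$, and for $h\in H$
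\[
\|h\pm\tau h\|^2=2(h,(1\pm A)h),\qquad d(h)^2:=\operatorname{dist}(h,H')^2=(h,(1-A^2)h).
\]
Hence
\[
2\|h\|^2\le\|h+\tau h\|^2\le4\|h\|^2,\qquad d(h)^2\le\|h-\tau h\|^2\le2d(h)^2 .
\]
Now $d(h)=\sup\{\sigma(h,k):k\in H,\ \|k\|\le1\}$, and $\chi$ is $\sigma$-symmetric, so $d(\chi h)\le C_0d(h)$. Thus $P$ has norm at most $\sqrt2C_0$ on each of the two invariant subspaces $(1\pm\tau)H$. These are real orthogonal and their sum is dense.
\end{proof}

For a bounded real linear operator $Z$, let $Z_\pm=\frac12(Z\mp iZi)$ be its linear and antilinear parts. Suppose that $Z$ acts on $\cK\otimes\C^n$, is $\sigma$-antisymmetric, and that $Z_-$ is Hilbert--Schmidt. With an orthonormal basis $(e_k)$, define the normal ordered bilinear
\[
\cQ(Z)=d\Gamma(-iZ_+)+\frac12\Big(\sum_k a^*(-iZ_-e_k)a^*(e_k)+\text{h.c.}\Big).
\]
We use the following standard facts (see e.g.\ \cite{BD}). One has
\begin{equation}\label{Nb}
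\|\cQ(Z)\Phi\|\le\big(\|Z_+\|+\|Z_-\|_2\big)\|(N+2)\Phi\|,
\end{equation}
$\cQ(Z)$ is essentially self-adjoint on $D(N)$, and its closure generates unitaries implementing $W(h)\mapsto W(e^{tZ}h)$. By \eqref{Nb}, if the linear parts of a sequence converge strongly and the antilinear parts converge in Hilbert--Schmidt norm, then the bilinears converge strongly on $D(N)$.

\begin{proposition}\label{prop:J}
Let $\Lambda=(\sR(H_1),\sR(H_2),\Omega)$ for an admissible pair. Then $P_-$ is Hilbert--Schmidt, and $J_\Lambda^{Q^\xi}$ is the closure of $\cQ(P\otimes\xi)$.
\end{proposition}

\begin{proof}
Let $\cJ,\cJ_1,\cJ_2$ be the modular conjugations of $\sR(H)$, $\sR(H_1)$, $\sR(H_2)$. Since $U_\Lambda$ preserves natural cones,
\begin{equation}\label{UJ}
U_\Lambda\cJ=(\cJ_1\otimes\cJ_2)U_\Lambda .
\end{equation}
As $V(g)$ commutes with $\cJ_1$, the unitary $V_\Lambda(g)=U_\Lambda^*(V(g)\otimes1)U_\Lambda$ commutes with $\cJ$. By the definition of $U_\Lambda$,
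\[
V_\Lambda(g)W(h)V_\Lambda(g)^*=W\big(h+(P\otimes(g-1))h\big)
\]
for $h\in H\otimes\R^n$. Conjugating with $\cJ$ extends this to $H'\otimes\R^n$, and density extends it to all $h$.

Shale's theorem \cite{Sh} says that a unitarily implemented symplectic map has Hilbert--Schmidt antilinear part. For $g=-1$ this gives the first claim.

Next, $1+P\otimes(e^{t\xi}-1)=e^{tP\otimes\xi}$. By irreducibility, $J_\Lambda^{Q^\xi}$ therefore differs from the closure of $\cQ(P\otimes\xi)$ by a real constant $b$. The function $t\mapsto\langle\Omega,V_\Lambda(e^{t\xi})\Omega\rangle$ has derivative $ib$ at $0$. It is real, because $V_\Lambda$ commutes with $\cJ$ and $\cJ\Omega=\Omega$. Hence $b=0$.
\end{proof}

In our models $\cK$ is an $L^2$ space over $\R^3$, and translations act in momentum space by $e^{ipx}$. Here $p=(\omega_m(\bp),\bp)$ and $\omega_m(\bp)=\sqrt{|\bp|^2+m^2}$. For real $f\in\sS(\R^4)$ and $\Phi\in D(N)$, \eqref{Nb} gives the Bochner integral
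\begin{equation}\label{smear}
\int dx\,f(x)\alpha_x(\cQ(Z))\Phi=\cQ(Z^f)\Phi,\qquad Z^f=\int dx\,f(x)e^{ipx}Ze^{-ipx}.
\end{equation}
Passing from $Z$ to $Z^f$ multiplies the momentum space kernel of $Z_\pm$ by $\tilde f(p\mp q)$, where $\tilde f(p)=\int f(x)e^{ipx}dx$. We will need the following version of \cite[lemma A.1]{MT}.

\begin{lemma}\label{lem:ker}
Let $\theta_m(\bp,\bq)=\sqrt{\omega_m(\bp)/\omega_m(\bq)}$. The kernels $(1+|\bp-\bq|)^{-5}\theta_m^{\pm1}$ define operators on $L^2(\R^3)$ that are bounded uniformly in $m\ge0$. The kernels $(1+|\bp|+|\bq|)^{-5}\theta_m^{\pm1}$ are square integrable.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\theta_m$. From $\omega_m(\bp)\le\omega_m(\bq)+|\bp-\bq|$ we get
\[
\theta_m\le(1+|\bp-\bq|)^{1/2}\big(1+|\bq|^{-1/2}1_{|\bq|\le1}\big).
\]
So the first kernel is dominated by an integrable convolution kernel plus a square integrable kernel. The second claim follows from the same inequality.
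\end{proof}

\section{Reconstruction of the scalar field currents}\label{sec:rec}

For the scalar field of mass $m\ge0$ we take $\cK=L^2(\R^3)$. Real Cauchy data $(u,v)$ correspond to
\[
[u,v]_m=\omega_m^{1/2}u+i\omega_m^{-1/2}v,\qquad \sigma([u,v]_m,[u',v']_m)=\int(uv'-vu').
\]
For an open set $A\subset\R^3$, let $H_m(A)$ be the closure of the data in $\sD(A)$. Then $\sF(O_r)=\sR(H_m(B_r))$, and the Noether current of $Q^\xi$ is
\[
j_\mu^\xi=\sum_{a,b}\xi_{ab}:\!\phi_a\partial_\mu\phi_b\!:\,.
\]

We use these classical facts. For balls, spherical shells and their exteriors, $H_m(A)$ is standard, $H_m(A)\cap H_m(A)'=\{0\}$, and $H_m(A)'=H_m(\R^3\setminus\bar A)$ \cite{Ar}. The split property holds for all $m\ge0$ \cite{Bu,BJ}.

Let $H_1=H_m(B_r)$ and $H_2=H_m(B_R)$, and let $S=B_R\setminus\bar B_r$, so that $H'=H_m(S)$. The map $\chi$ multiplies Cauchy data by any $\zeta_1\in\sD(B_R)$ equal to $1$ near $\bar B_r$. By lemma~\ref{lem:ker}, the pair is admissible with a constant independent of $m$. We write $P_m$ and $\tau_m$ for the corresponding operators.

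\begin{lemma}\label{lem:cont}
$P_m\to P_0$ strongly as $m\to0$.
\end{lemma}

\begin{proof}
For test data $d$, dominated convergence gives $[d]_m\to[d]_0$. Let $E_m$ be the projection onto $H=H_m(\R^3\setminus\bar S)$. If $d$ is supported outside $\bar S$, then $E_m[d]_m=[d]_m$, so $E_m[d]_0\to[d]_0$. If $d$ is supported in $S$, then $E_mi[d]_m=0$, so $E_mi[d]_0\to0$. These two families of vectors are dense in the range and in the kernel of $E_0$. Hence $E_m\to E_0$ strongly.

The self-adjoint operators $E_m-iE_mi^{-1}$ thus converge strongly to an injective operator. Their signs then converge too, so $\tau_m\to\tau_0$ strongly by \eqref{tau}. For test data $d,d'$ supported outside $\bar S$, we obtain
\[
P_m([d]_m+\tau_m[d']_m)=[\zeta_1d]_m+\tau_m[\zeta_1d']_m\to P_0([d]_0+\tau_0[d']_0).
\]
The uniform bound of lemma~\ref{lem:P} completes the proof.
\end{proof}

Fix a real radial $\zeta\in\sD(\R^3)$ equal to $1$ near $\bar B_R$, and put $\bu=[\zeta,0]_0$ and $\bv=[0,\zeta]_0$.

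\begin{theorem}\label{thm:limit}
For all $m\ge0$, $0<r<R$, $\xi$, $f\in\sS(\R^4)$ and $\Phi\in D(N)$,
\[
\lim_{\lambda\to0}\frac1{\lambda^3}\int_{\R^4}dx\,f(x)\,\alpha_x\big(J_\lambda^{Q^\xi}\big)\Phi=c\,j_0^\xi(f)\Phi,\qquad c=\sigma(P_0\bu,\bv).
\]
\end{theorem}

\begin{proof}
We may assume $f$ real. Complex conjugation $\Theta$ in position space preserves $H_1$ and $H_2$, so it commutes with $P_m$. Together with $\sigma$-symmetry, this gives $P_m(a+ib)=Ta+iT^*b$ for real $a,b$, with $T$ a bounded real operator. Equivalently,
\[
(P_m)_+=\tfrac12(T+T^*),\qquad (P_m)_-=\tfrac12(T-T^*)\Theta .
\]

Consider the form
\[
\beta_m(u,v)=\sigma(P_m[u,0]_m,[0,v]_m)=(T\omega_m^{1/2}u,\omega_m^{-1/2}v),
\]
extended complex bilinearly. By lemma~\ref{lem:P} it depends only on the restrictions of $u,v$ to $B_R$. Therefore $T$ has momentum space kernel $(2\pi)^{-3}\theta_mk_m$, where
\[
k_m(\bp,\bq)=\beta_m(\zeta e^{i\bq\cdot\mathbf x},\zeta e^{-i\bp\cdot\mathbf x}).
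\]
Uniformly for $m\le1$ we have $\|\omega_m^{\pm1/2}\zeta e^{i\bq\cdot\mathbf x}\|\le C(1+|\bq|)^{\pm1/2}$. Hence
\begin{equation}\label{kb}
|k_m(\bp,\bq)|\le C(1+|\bp-\bq|)^{1/2}.
\end{equation}
By lemma~\ref{lem:cont}, $k_m(\bp,\bq)\to k_0(0,0)=c$ as $(m,\bp,\bq)\to0$.

A unitary dilation of $L^2(\R^3)$ carries the pair with parameters $(r,R,\lambda m)$ to the pair with parameters $(\lambda r,\lambda R,m)$. So for the projection $P^{(\lambda)}$ of the latter pair, $k_m(\bp,\bq)$ is replaced by $\lambda^3k_{\lambda m}(\lambda\bp,\lambda\bq)$. The kernels of $\lambda^{-3}(P^{(\lambda)})^f_\pm$ are thus
\[
\frac{\tilde f(p\mp q)}{2(2\pi)^3}\Big[\theta_m(\bp,\bq)\,k_{\lambda m}(\lambda\bp,\pm\lambda\bq)\pm\theta_m(\bp,\bq)^{-1}\,\overline{k_{\lambda m}(\pm\lambda\bq,\lambda\bp)}\Big].
\]
Expanding the fields in creation and annihilation operators shows that $j_0^\xi(f)$ is the bilinear given by the same kernels with $k\equiv1$, tensored with $\xi$.

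As $\lambda\to0$, our kernels converge pointwise to $c$ times those of the current. By \eqref{kb} and the decay of $\tilde f$, they are dominated by multiples of the kernels of lemma~\ref{lem:ker}. So the linear parts converge strongly and the antilinear parts converge in Hilbert--Schmidt norm. Proposition~\ref{prop:J} and \eqref{smear} give the statement.
\end{proof}

The theorem recovers the current only if $c\ne0$. To state the value of $c$, define $\kappa,\kappa'$ and $\gamma\in(0,\pi)$ by
\[
\kappa=\sin\frac\gamma2=\frac{2\sqrt{rR}}{R+r},\qquad\kappa'=\cos\frac\gamma2=\frac{R-r}{R+r}.
\]
For $z\in\R$ put
\[
y=\tanh\frac z2,\qquad\eta=\frac1{\cosh(z/2)},\qquad\rho=\sqrt{1-\kappa^2\eta^2},
\]
so that $\eta^2=1-y^2$ and $dy=\frac12\eta^2dz$. With $\mathsf P_\nu$ the Legendre function, let
\begin{equation}\label{defY}
\cM(s)=\sin\gamma\,\frac{\partial}{\partial\gamma}\log\mathsf P_{-1/2+is}(\cos\gamma),\qquad
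Y(z)=\frac1{\eta(z)}\int_\R ds\,\frac{\cM(s)e^{isz}}{\cosh\pi s}.
\end{equation}
We write $Y'=dY/dz$, also under integrals in $y$.

\begin{theorem}\label{thm:c}
The constant of theorem~\ref{thm:limit} is
\begin{equation}\label{cform}
c=\frac{2\pi}3(R^3+r^3)-\frac\pi2(R-r)^2(R+r)\bigg[1+\int_0^1dy\,\frac{y^2-2yY'}{\rho}\bigg].
\end{equation}
It satisfies
\begin{equation}\label{cb}
\vol(B_r)<\frac{2R}{R+r}\vol(B_r)\le c<\frac{\vol(B_r)+\vol(B_R)}2,
\end{equation}
and $c\sim\frac{352\pi}{105}\,r^2R$ as $R/r\to\infty$.
\end{theorem}

\begin{proof}
Since $c$ is homogeneous of degree 3 in $(r,R)$, we assume $rR=1$. We put $\ell=R-r$ and drop the index $m=0$.

\emph{Step 1: reduction to $\tau\bu$ and $\tau\bv$.} Let $\bv_S=[0,1_S]\in H'$. Then $\bv$ is the sum of $[0,1_{B_r}]\in H_1$, of $\bv_S$, and of an element of $H_2'$. Hence $P\bv=[0,1_{B_r}]+\tau\chi\tau\bv_S$. Since $\tau$ reverses the sign of $\sigma$ and $\sigma(\bu,\bv_S)=\vol(S)$, we get
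\begin{equation}\label{c1}
c-\vol(B_r)=-\sigma(\tau\bu,\chi\tau\bv_S),\qquad \vol(B_R)-c=-\sigma(\tau\bu,(1-\chi)\tau\bv_S).
\end{equation}

\emph{Step 2: passage to the circle.} All these vectors lie in the rotation invariant subspace, which reduces $H$ and $\tau$. We work in this subspace from now on. To radial data associate the real function
\[
g(x)=x\,u(|x|)+\int_0^{|x|}t\,v(t)\,dt,\qquad x\in\R,
\]
taken modulo constants. Since $|\mathbf x|\Delta u=\partial_{|\mathbf x|}^2(|\mathbf x|u)$ for radial $u$, one finds
\begin{equation}\label{sp}
\langle g_1,g_2\rangle=-2\iint\frac{g_1(x)g_2(x')}{(x-x'-i0)^2}\,dx\,dx',\qquad\sigma(g_1,g_2)=2\pi\int g_1\,dg_2 .
\end{equation}
With $x=\tan(\vartheta/2)$, the subspace becomes the real Sobolev space $H^{1/2}(S^1)$ modulo constants.

The sets $|x|<r$ and $|x|>R$ become the arcs $I=(-\gamma/2,\gamma/2)$ and $I+\pi$. The subspace $H$ becomes the closure of $\sD(I)+\sD(I+\pi)$, and $\chi$ becomes multiplication by $1_I$. Elements of $H'$ are constant on each of the two arcs. On $[-R,R]$ we have $\bu=x$ and $\bv=x^2/2$.

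We parametrize both arcs by $z\in\R$ through $\tan\vartheta=(\kappa/\kappa')y$. On $I$ this means $\cos\vartheta=\kappa'/\rho$ and $\sin\vartheta=\kappa y/\rho$. For $g\in\sD(I)$, let $g^\pi$ be its rotation by $\pi$. Proposition~\ref{prop:K} gives
\begin{equation}\label{gK}
\langle\tau g,g_1^\pi\rangle=\frac14\iint(K_+-K_-)\,g\,g_1,\qquad
\langle\tau g^\pi,g_1^\pi\rangle=\frac14\iint(K_++K_-)\,g\,g_1,
\end{equation}
where the integrals are over $(z,z')$ and, with $w=\sqrt{\cosh z+\cos\gamma}=\sqrt2\rho/\eta$,
\begin{equation}\label{K}
K_+=\eta(z-z')^2,\qquad K_-=\eta(z-z')^2\cos(\vartheta-\vartheta')+\frac{2(\eta Y)(z-z')}{w(z)w(z')}.
\end{equation}

\emph{Step 3: computation of $\tau\bu$ and $\tau\bv$ on the arcs.} Let $k=\tau g$ (upper signs) or $k=\tau g^\pi$ (lower signs). Since $k\in H'$, it has a representative supported in $[-R,R]$. Rotation by $\pi$ is $x\mapsto-1/x$, so \eqref{sp} and \eqref{gK} give, for $|x'|<r$,
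\[
-2\int\frac{k(x)\,dx}{(1+xx')^2}=\frac14\frac{dz'}{dx'}\int dz\,g(z)(K_+\mp K_-)(z,z').
\]
Here $z'=2\ell x'+O(x'^3)$. The terms of order $0$ and $1$ in $x'$ determine $\sigma(k,\bu)=2\pi\int k\,dx$ and $\sigma(k,\bv)=2\pi\int xk\,dx$. Put
\[
a_\pm(z)=\frac12\int_0^zK_\pm(t,0)\,dt,\qquad b_\pm(z)=\frac12\,\partial_{z'}K_\pm(z,0).
\]
The vector $\tau\bu$ is $\Theta$-invariant, so it has a representative odd in $\vartheta$. Using $\sigma(\tau h,h')=-\sigma(h,\tau h')$, we obtain
\[
\tau\bu=\frac\ell2(a_+\mp a_-),\qquad\partial_z(\tau\bv)=-\frac{\ell^2}2(b_+\mp b_-),
\]
with upper signs on $I$ and lower signs on $I+\pi$. From \eqref{K}, the functions $a_\pm,b_\pm$ are odd and
\begin{equation}\label{ab}
\begin{aligned}
a_+&=y,& \frac{da_-}{dy}&=\frac{\kappa'^2+Y}{\kappa'\rho},\\
b_+\,dz&=y\,dy,\qquad& b_-\,dz&=\frac{y(1+\kappa'^2+Y)-2Y'}{2\kappa'\rho}\,dy .
\end{aligned}
\end{equation}

We check that the endpoints do not contribute to \eqref{c1}. Since $\tau\bv-\tau\bv_S\in H'$, the functions $\tau\bv_S$ and $\tau\bv$ have the same derivative on the arcs. The derivative with respect to $\vartheta$ is bounded, by \eqref{ab} and lemma~\ref{lem:Y}(ii). Also, $\tau\bv_S\in H$ vanishes off the arcs, and a function in $H^{1/2}$ has no jumps. So $\tau\bv_S$ is Lipschitz on $S^1$, and \eqref{c1} becomes
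\begin{equation}\label{c2}
\begin{aligned}
c-\vol(B_r)&=\pi\ell^3\int_0^\infty(a_--a_+)(b_--b_+)\,dz,\\
\vol(B_R)-c&=\pi\ell^3\int_0^\infty(a_-+a_+)(b_-+b_+)\,dz .
\end{aligned}
\end{equation}

\emph{Step 4: the formula and the bounds.} Lemma~\ref{lem:Y} states that $Y>0$, that $Y'\le0$ for $z\ge0$, and that $\int_0^1(\kappa'^2+Y)\rho^{-1}dy=1$. An integration by parts in the first term gives
\[
\int_0^\infty(a_-b_++a_+b_-)\,dz=\frac1{2\kappa'}\int_0^1\frac{\kappa'^2+Y+y^2-2yY'}\rho\,dy .
\]
Subtracting the two lines of \eqref{c2} now yields \eqref{cform}, and with it the upper bound in \eqref{cb}.

For the lower bound, note that $Y$ decreases and $\rho$ increases with $y\in[0,1]$. So $a_-$ is a concave function of $y$, with values $0$ and $1/\kappa'$ at the endpoints. Together with \eqref{ab} and $\rho\le1$, this gives for $z\ge0$
\[
a_--a_+\ge\frac{1-\kappa'}{\kappa'}\,y,\qquad b_--b_+\ge\frac{(1-\kappa')^2}{2\kappa'}\,b_+ .
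\]
Hence $c-\vol(B_r)\ge\pi\ell^3(1-\kappa')^3/(6\kappa'^2)=\kappa'\vol(B_r)$, which is the lower bound.

Finally let $\kappa\to0$. By lemma~\ref{lem:Y}(iv),
\[
\kappa^{-2}(a_--a_+)\to y-\tfrac12y^3,\qquad\kappa^{-2}(b_--b_+)\frac{dz}{dy}\to2y(1-y^2),
\]
boundedly. The product of the limits has integral $22/105$ over $[0,1]$, and $\ell^3\kappa^4\sim16r^2R$. This gives the asymptotics.
\end{proof}

The canonical construction is Lorentz covariant. Boosted double cones therefore yield the remaining components of $j^\xi_\mu$.

\section{Failure of the reconstruction for vector fields and for the energy}\label{sec:fail}

Consider $n\ge2$ free vector (Proca) fields of mass $m>0$, and write $\omega=\omega_m$. Now $\cK=L^2(\R^3;\C^3)$. The Cauchy data are a vector field $\mathbf A$ and its conjugate momentum $\mathbf E$. They correspond to $h=\varpi^{1/2}\mathbf A+i\varpi^{-1/2}\mathbf E$, where $\varpi$ equals $\omega$ on transverse modes and $m^2/\omega$ on longitudinal ones. Thus
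\begin{equation}\label{pn}
\|h\|^2=\sum_X\|\omega^{-1/2}X\|^2,\qquad X\in\{m\mathbf A,\ \operatorname{curl}\mathbf A,\ \mathbf E,\ m^{-1}\operatorname{div}\mathbf E\}.
\end{equation}
Local subspaces are again closures of test data. For $\xi\neq0$, the Noether current of $Q^\xi$ is a nonzero Wightman field, with time component $\sum\xi_{ab}:\!\mathbf A_a\cdot\mathbf E_b\!:$.

\begin{theorem}\label{thm:proca}
In this model, let $f\in\sS(\R^4)$ and let $\Phi$ be a finite particle vector with Schwartz wave functions. Then
\[
\Big\|\frac1{\lambda^3}\int_{\R^4} dx\,f(x)\,\alpha_x\big(J_\lambda^{Q^\xi}\big)\Phi\Big\|=O(\lambda)\qquad(\lambda\to0).
\]
\end{theorem}

\begin{proof}
Let $H_1,H_2$ be the subspaces of $B_{\lambda r},B_{\lambda R}$, with $\lambda\le1$. We first check that the pair is admissible with a constant independent of $\lambda$.

Standardness is the Reeh--Schlieder property. An element of $H_i\cap H_i'$ has data in $H^{-1/2}(\R^3)$ supported on a sphere, so it vanishes. Each of the four quantities $X$ of $h_1$ is obtained from that of $h_1+h_2$ by multiplication by $\zeta_1(\cdot/\lambda)$. So \eqref{pn}, scaling and lemma~\ref{lem:ker} give a uniform $C_0$.

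The scalar product between $H_1$ and $H_2'$ is given on Cauchy data by Schwartz kernels, so $E_{H_1}E_{H_2'}$ is trace class. The vacuum and the product of its restrictions to $H_1$ and $H_2'$ thus have equivalent covariances with trace class difference. They are therefore quasi-equivalent \cite{AY}, and since the $\sR(H_i)$ are factors the inclusion is split \cite{DAL}; see also \cite[theorem 3.20]{LR}.

Now let $h\in H_2$. Testing $X$ against $x_j\zeta(\mathbf x/\lambda)e^{-i\bp\cdot\mathbf x}$ gives
\[
|\nabla\hat X(\bp)|\le C\lambda^2\omega(\bp)^{1/2}\|h\|,
\]
with constants that depend on $m$ but not on $\lambda$. Because the data have compact support,
\[
\int\operatorname{curl}\mathbf A=0,\quad\int\operatorname{div}\mathbf E=0,\quad
\int\mathbf A=\frac12\int\mathbf x\times\operatorname{curl}\mathbf A,\quad\int\mathbf E=-\int\mathbf x\operatorname{div}\mathbf E .
\]
Hence $|\hat X(0)|\le C\lambda^2\|h\|$ for all four $X$. It follows that $|\hat h(\bp)|\le C\lambda^2\omega(\bp)\|h\|$, and so $\|\omega^{-3}E_{H_2}\|_2\le C\lambda^2$.

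By lemma~\ref{lem:P}, $P=E_{H_2}PE_{iH_2}$ and $\|P\|\le\sqrt2C_0$. Therefore $\|\omega^{-3}P_\pm\omega^{-3}\|_2\le C\lambda^4$. For real $f$ we use
\[
|\tilde f(p-q)|\le C\omega(\bp)^{-3}\omega(\bq)^3,\qquad|\tilde f(p+q)|\le C\omega(\bp)^{-3}\omega(\bq)^{-3}
\]
to get $\|P^f_+\omega^{-6}\|_2+\|P^f_-\|_2\le C\lambda^4$. Proposition~\ref{prop:J} and \eqref{smear} finish the proof.
\end{proof}

This agrees with the heuristic that at short distances the transverse modes behave like a charged Maxwell multiplet, which has no current \cite{WW,BCM}. In contrast with the example of \cite{Ca}, the theory itself does have one.

We return to the scalar field, of any mass, and take for $Q$ the Hamiltonian $\mathsf H=d\Gamma(\omega)$. Since $J^{\mathsf H}_\lambda\ge0$, for $0\le f\in\sS(\R^4)$ and any vector $\Psi$ we can define
\[
\mathcal E_\lambda(\Psi)=\int dx\,f(x)\,\big\|\alpha_x(J_\lambda^{\mathsf H})^{1/2}\Psi\big\|^2\in[0,\infty].
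\]

\begin{proposition}\label{prop:energy}
Let $h$ correspond to a smooth classical solution $\varphi$ with compactly supported data and $f\varphi\ne0$. Let $\Phi$ be a unit vector, and let $e_\lambda$ be arbitrary real numbers. Then the three quantities
\[
\lambda^{-3}\big(\mathcal E_\lambda(\Psi)-e_\lambda\big),\qquad\Psi=\Phi,\ W(h)\Phi,\ W(-h)\Phi,
\]
cannot all remain bounded as $\lambda\to0$.
\end{proposition}

\begin{proof}
We suppress the factor $\R^n$. Let $\tau_i$ be the modular conjugation of $H_i$. Take $k=h_1+h_2+\tau(k_1+k_2)$ with $h_1,k_1\in H_1$ and $h_2,k_2\in H_2'$. As in \cite{CM}, \eqref{UJ} gives
\[
U_\Lambda W(k)U_\Lambda^*=W(T_1k)\otimes W(T_2k),\qquad T_ik=h_i+\tau_ik_i .
\]
Taking expectations in $\Omega\otimes\Omega$ shows that $k\to0$ implies $T_ik\to0$. So the $T_i$ are bounded and the formula extends to all $k$. Moreover $T_1k-k\in H_1'$, that is, $T_1k$ and $k$ have the same Cauchy data in $B_{\lambda r}$.

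A Weyl operator shifts the annihilation operators by constants. The parallelogram law therefore gives, as an identity in $[0,\infty]$,
\[
\sum_\pm\big\|(J_\lambda^{\mathsf H})^{1/2}W(\pm k)\Phi\big\|^2=2\big\|(J_\lambda^{\mathsf H})^{1/2}\Phi\big\|^2+\|\omega^{1/2}T_1k\|^2 .
\]
If $T_1k=[u,v]_m$, the Sobolev inequality bounds the last term from below by $\|\nabla u\|_2^2\ge C\|u\|_6^2$, with $C>0$. Applying this to the translates of $h$ and $\Phi$, we find
\[
\sum_\pm\mathcal E_\lambda(W(\pm h)\Phi)\ge2\mathcal E_\lambda(\Phi)+C\int dx\,f(x)\,\|\varphi(x^0,\mathbf x+\cdot)\|^2_{L^6(B_{\lambda r})}.
\]
By Fatou's lemma, the integral is at least a positive multiple of $\lambda$ for small $\lambda$. If the three quantities were bounded, it would be $O(\lambda^3)$.
\end{proof}

So for the energy the limit \eqref{conj} does not exist, even in the sense of quadratic forms, on any nonzero domain invariant under the Weyl operators of test data. Such domains include $D(N)$ and the smooth vectors of $\mathsf H$.

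\section{Summary and outlook}

For the internal symmetries of free scalar multiplets in four dimensions, the program of \cite{DL1} can be completed with the canonical generators. No cutoff function and no auxiliary current is needed, and the constant obeys the predicted bounds for every pair of radii. The statement does not extend to the energy, nor to all theories with a Wightman current.

The proof of theorem~\ref{thm:c} uses concentric balls in three space dimensions, and we do not know whether \eqref{volb} holds for other shapes or dimensions. Interacting theories are not treated here. Theorem~\ref{thm:proca} shows that a general positive result needs an additional hypothesis. A natural candidate is that the current has its canonical scaling dimension at short distances, which fails for the massive vector field.

\appendix
\section{The modular conjugation for two intervals}\label{app}

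We keep the notation of theorem~\ref{thm:c} and its proof, and abbreviate $\mathsf P_\nu=\mathsf P_\nu(\cos\gamma)$. We use the following classical facts \cite[ch.~7]{Le}. The function $\mathsf P_\nu=\mathsf P_{-\nu-1}$ is entire in $\nu$, and $|\mathsf P_\nu|\le Ce^{\gamma|\operatorname{Im}\nu|}$ by the Mehler--Dirichlet formula. Furthermore
\begin{equation}\label{leg}
\nu\mathsf P_{\nu-1}=\nu\cos\gamma\,\mathsf P_\nu-\sin\gamma\,\partial_\gamma\mathsf P_\nu,\qquad
\frac1{w(z)}=\frac1{\sqrt2}\int_\R ds\,\frac{\mathsf P_{-1/2+is}}{\cosh\pi s}\,e^{isz}.
\end{equation}

\begin{lemma}\label{lem:Y}
The functions defined in \eqref{defY} have the following properties.
\begin{enumerate}
\item[(i)] On the strip $|\operatorname{Im}s|\le\frac12$, the function $\mathsf P_{-1/2+is}$ has no zeros, $\cM$ is holomorphic, and $|\cM(s)|\le2|s^2+\frac14|$.
\item[(ii)] $Y$ is even, $0<Y\le\kappa^2$, $|Y'|\le2\kappa^2$, and $Y'\le0$ for $z\ge0$.
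\item[(iii)] $\int_0^1(\kappa'^2+Y)\rho^{-1}dy=1$.
\item[(iv)] As $\kappa\to0$, $\kappa^{-2}Y\to\eta^2$ and $\kappa^{-2}Y'\to-y\eta^2$ pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\mu=s^2+\frac14$, so that $\operatorname{Re}\mu\ge0$ on the strip. Let $L>0$ be the Dirichlet Laplacian of the spherical cap of angle $\gamma$, acting on zonal functions in $L^2((0,\gamma),\sin\beta\,d\beta)$. The function $\beta\mapsto\mathsf P_{-1/2+is}(\cos\beta)$ solves $\Delta_{S^2}U=\mu U$. It cannot vanish at $\gamma$, because $-\mu$ is not an eigenvalue of $L$. Normalized to $1$ at $\gamma$, it equals $L(L+\mu)^{-1}1$. Integrating the equation over the cap gives
\begin{equation}\label{Mrep}
\cM(s)=\mu\int\frac t{t+\mu}\,d\mathsf n(t),
\end{equation}
where $\mathsf n$ is the spectral measure of $L$ in the vector $1$. Its total mass is $1-\cos\gamma=2\kappa^2$. This proves (i).

(ii) We have $\eta(z)=\int e^{isz}(\cosh\pi s)^{-1}ds$ and $(\frac14-\partial_z^2)\eta=\frac12\eta^3$. The Fourier multiplier $t/(t+\mu)$ is convolution with $G_t=\frac t{2\alpha}e^{-\alpha|z|}$, where $\alpha=\sqrt{t+1/4}$. So \eqref{Mrep} gives
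\begin{equation}\label{Yrep}
Y=\frac12\int Y_t\,d\mathsf n(t),\qquad Y_t=\frac{G_t*\eta^3}\eta .
\end{equation}
The identity $G_t*(t\eta+\frac12\eta^3)=t\eta$, together with $\eta^3\le\eta$, implies $0<Y_t\le\min(1,2t)$. From $|\eta'|\le\eta/2$ we get $|Y_t'|\le2Y_t$. Also, $Y_t$ is even, and it vanishes at infinity because $\alpha>\frac12$.

The function $Y_t$ solves $-Y_t''+yY_t'+(t+\frac12\eta^2)Y_t=t\eta^2$. Hence $V=Y_t'$ satisfies
\[
-V''+yV'+(t+\eta^2)V=-y\eta^2\big(t-\tfrac12Y_t\big)\le0\qquad(z\ge0).
\]
This excludes a positive maximum of $V$ in $(0,\infty)$. Since $V$ vanishes at $0$ and at $\infty$, we conclude that $V\le0$ there. Now (ii) follows from \eqref{Yrep}.

(iii) By \eqref{leg}, $\cM(-i\partial_z)w^{-1}=\sin\gamma\,\partial_\gamma w^{-1}=\frac12\sin^2\gamma\,w^{-3}$. Pair this with $\eta$ and use $\cM(-i\partial_z)\eta=\eta Y$. The result is
\[
\int_0^1\frac Y\rho\,dy=\kappa^2\kappa'^2\int_0^1\frac{\eta^2}{\rho^3}\,dy=\kappa'^2\int_0^1\Big(\frac1{\rho^3}-\frac1\rho\Big)dy .
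\]
Since $\kappa'^2\rho^{-3}=\frac d{dy}(y/\rho)$, (iii) follows.

(iv) As $\kappa\to0$, the bottom of the spectrum of $L$ tends to infinity. As $t\to\infty$, $G_t$ is an approximate identity. The claim follows from \eqref{Yrep}.
\end{proof}

For real $g\in\sD(I)$ put $g^\pm=g\pm g^\pi$. Rotation by $\pi$ is unitary and preserves $H$. So $H=H^+\oplus H^-$, where $H^\pm$ is the closure of the $g^\pm$ and is standard in the corresponding eigenspace, and $\tau$ preserves both eigenspaces. Equation \eqref{gK} is therefore a consequence of the next statement. The eigenfunctions in its proof are a symmetric form of those found in \cite{ACHP}.

\begin{proposition}\label{prop:K}
With $K_\pm$ as in \eqref{K},
\[
\langle g_1^\pm,\tau g_2^\pm\rangle=\iint dz\,dz'\,K_\pm(z,z')\,g_1(z)g_2(z').
\]
\end{proposition}

\begin{proof}
Put $\Xi_+=1$ and $\Xi_-=\cos(\vartheta-\vartheta')$. Changing variables in \eqref{sp} gives
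\begin{equation}\label{sppm}
\langle g_1^\pm,g_2^\pm\rangle=-4\iint\frac{\Xi_\pm\,g_1g_2\,d\vartheta\,d\vartheta'}{\sin^2(\vartheta-\vartheta'-i0)}
=-\iint\frac{\Xi_\pm\,g_1g_2\,dz\,dz'}{\sinh^2\frac{z-z'-i0}2}.
\end{equation}
The weights $\varrho_0(s)=4/(1-e^{-2\pi s})$ and $\varrho_1(s)=e^{-\pi s}\varrho_0(s)=2/\sinh\pi s$ satisfy
\begin{equation}\label{ft}
\int s\varrho_0(s)e^{-isz}ds=-\frac1{\sinh^2\frac{z-i0}2},\qquad\int s\varrho_1(s)e^{-isz}ds=\eta(z)^2 .
\end{equation}
In $L^2(\R,s\varrho_0\,ds)$, the subspace $H_*=\{F:F(-s)=\overline{F(s)}\}$ is standard, and its modular operator is multiplication by $e^{-2\pi s}$. Define $e^{i\epsilon(s)}=\mathsf P_{-is}/|\mathsf P_{-is}|$ and
\[
\phi_s^+=e^{isz},\qquad\phi_s^-=\frac{\sqrt2\cosh(z/2+i\epsilon(s))}{w(z)}\,e^{isz},\qquad F_g^\pm(s)=\int g\,\phi_s^\pm\,dz .
\]
Then $F_g^\pm\in H_*$. We claim that $g^\pm\mapsto F_g^\pm$ preserves scalar products and has dense range in $H_*$. Given this, \eqref{tau} yields
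\begin{equation}\label{half}
\langle g_1^\pm,\tau g_2^\pm\rangle=\int\overline{F_{g_1}^\pm}\,F_{g_2}^\pm\,s\varrho_1\,ds .
\end{equation}
For the sign $+$, the claim and the formula for $K_+$ follow from \eqref{sppm} and \eqref{ft}. We turn to the sign $-$.

\emph{Scalar products.} The first identity in \eqref{leg} gives $se^{\pm2i\epsilon(s)}=s\cos\gamma\pm i\cM(s\mp\frac i2)$. Also $e^{i\vartheta}=\sqrt2\cosh(\frac{z+i\gamma}2)/w$ on $I$. With $t=z'-z$, these imply
\[
s\,\overline{\phi_s^-(z)}\phi_s^-(z')=se^{ist}\,\Xi_-+\frac{i\big[\cM(s-\frac i2)e^{i(s-i/2)t}-\cM(s+\frac i2)e^{i(s+i/2)t}\big]}{2w(z)w(z')}.
\]
Integrate first against $g_1(z)g_2(z')$ and then against $\varrho_j(s)\,ds$. In the last two terms, shift the contour so that the argument of $\cM$ becomes real. This is allowed by lemma~\ref{lem:Y}(i): the integrands decay rapidly in the strip, and the zeros of $\cM$ at $\pm i/2$ cancel the pole of $\varrho_j$. These two terms thus contribute the kernel
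\[
\frac i{2w(z)w(z')}\int ds\,\big[\varrho_j(s+\tfrac i2)-\varrho_j(s-\tfrac i2)\big]\cM(s)e^{ist}.
\]
For $j=0$ the bracket vanishes by periodicity, so we recover \eqref{sppm}. For $j=1$ it equals $4/(i\cosh\pi s)$, so the right-hand side of \eqref{half} has kernel $K_-$.

\emph{Density.} The real scalar product on $H_*$ is $2\int\overline{F_1}F_2\,s\coth(\pi s)\,ds$. Suppose that $F\in H_*$ is real orthogonal to all $F_g^-$. Put
\[
A_\pm(s)=s\coth(\pi s)\overline{F(s)}e^{\pm i\epsilon(s)},\qquad T_\pm(z)=\int A_\pm(s)e^{isz}ds .
\]
Then $T_\pm$ lie in the Sobolev space $H^{-1}(\R)$, and orthogonality means $T_-=-e^zT_+$. Consequently
\[
e^{bz}T_+=\frac{e^{bz}}{1+e^z}(T_+-T_-)
\]
is a continuous $H^{-1}$-valued function of $b\in[0,1]$. So $A_+$ extends holomorphically to $0<\operatorname{Im}s<1$. Its restrictions to horizontal lines are continuous in $L^2((1+s^2)^{-1}ds)$ up to the boundary, and for real $s$
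\[
A_+(s+i)=-A_-(s)=-A_+(s)\,\mathsf P_{is}/\mathsf P_{is-1}.
\]
Hence $\mathcal G(s)=A_+(s)\mathsf P_{is}$ satisfies $\mathcal G(s+i)=-\mathcal G(s)$. By Morera's theorem it extends to an entire antiperiodic function, that is, to a Laurent series in odd powers of $e^{\pi s}$. The mean value inequality gives
\[
|\mathcal G(s)|\le C(1+|\operatorname{Re}s|)e^{\gamma|\operatorname{Re}s|}.
\]
Since $\gamma<\pi$, all Laurent coefficients vanish. Thus $F=0$.
\end{proof}

\end{document}
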